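\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array}
\usepackage[margin=2.66cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Acc}{\mathcal{A}}
\newcommand{\Rej}{\mathcal{B}}
\newcommand{\Rules}{\mathcal{R}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\blank}{\square}

\begin{document}

\title{Undecidability for a single semigroup identity and the implication problem for identities in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Murskii proved in 1968 that a finite set of semigroup identities can have an undecidable set of consequences.
We show that one short identity in two variables is enough: no algorithm decides whether a given identity in $x$ and $y$ follows from
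\[
x^4yxyx^4\approx x^4yx^2yx^4 .
\]
This answers a question of Stein, who asked whether implication between two identities in $x$ and $y$ is decidable.

It follows that the free semigroup on two generators in the variety defined by this identity has an undecidable word problem, and that the same is true for monoids.
The problem also remains undecidable when only finite semigroups are considered.
This reduces to one the number of identities needed in a theorem of Albert, Baldinger and Rhodes.
\end{abstract}

\section{Introduction}

Post~\cite{Post1947} and Markov~\cite{Markov1947} proved that the consequences of finitely many defining relations of a semigroup can be undecidable.
Much effort has since gone into reducing the number of relations.
Tseitin~\cite{Tseitin1958} used seven short relations and Matiyasevich~\cite{Matiyasevich1967} used three, while the case of one relation is a long-standing open problem~\cite{NybergBrodda2021}.
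The same questions arise for \emph{identities}, whose letters are variables that range over the whole semigroup.
In 1968 Murskii~\cite{Murskii1968} gave a finite set of semigroup identities whose consequences in two variables form an undecidable set.
Albert, Baldinger and Rhodes~\cite{Albert1992} later proved that deducibility of identities is also undecidable over finite semigroups.

These results use systems of identities, and we know of no earlier example in which one identity suffices.
Implications between very short identities have been determined completely~\cite{LeFloch2026}.
In his study of identities in two variables, Stein~\cite[Section~7]{Stein2012} asked whether there is an algorithm that decides if one identity in $x$ and $y$ implies another.
Here we show that there is none, even when the first identity is fixed to be
\begin{equation}\label{eq:identity}
x^4yxyx^4\approx x^4yx^2yx^4 .
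\end{equation}
The number of identities is now the least possible.
Our construction also shows that the two-generator free semigroup and free monoid satisfying~\eqref{eq:identity} have undecidable word problems, and that the identities true in all finite semigroups satisfying~\eqref{eq:identity} form an undecidable set.

Identity~\eqref{eq:identity} has no room for a program, so, as in Tseitin's semigroup, the program is written in the words being tested.
We build one long word in which every instruction is available, and the alignment of the identity against this word selects the instruction that is executed.
Selection by alignment within a single long word is also the device behind Neary's binary tag systems~\cite{Neary2015}.
In our case it works because~\eqref{eq:identity} can change the length of a run of letters only when the words on the two sides of the run are equal.
Nested comparisons of this kind implement a finite automaton in each cell of a tape, and longer comparisons let adjacent cells communicate.
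Most of the proof is spent showing that no other alignment has any effect on the computation.

We end the introduction with the known decidable cases.
If each variable occurs equally often on both sides of an identity, then applying it preserves length, and so its consequences are decidable.
Identity~\eqref{eq:identity} misses this condition by one letter.
A nontrivial identity in one variable has the form $x^m\approx x^{m+k}$, and by a theorem of Guba~\cite{Guba1993} its consequences are decidable when $m\geqslant 3$.
So the number of variables in~\eqref{eq:identity} can be lowered only if one of the Burnside identities with $m\leqslant 2$ turns out to be undecidable.
Our method says nothing about those identities, or about Stein's further question of deciding whether an identity in $x$ and $y$ implies commutativity.

\section{Preliminaries}

We write $|w|$ for the length of a word $w$.
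A \emph{square} is a word $uu$ and a \emph{cube} is a word $uuu$, where $u$ is nonempty.
An \emph{overlap} is a word of length $2p+1$ with period $p\geqslant 1$.
Every cube contains an overlap.
The Thue--Morse word is $t_0t_1t_2\ldots$, where $t_n\in\{0,1\}$ is the parity of the number of ones in the binary expansion of $n$.
We use Thue's theorem that this word contains no overlap~\cite[Chapter~2]{Lothaire1983}.

Let $\varphi_0,\varphi_1,\ldots$ be a standard enumeration of the partial recursive functions, and put
\[
\Acc=\{n:\varphi_n(n)=0\},\qquad \Rej=\{n:\varphi_n(n)\text{ is defined and is not }0\}.
\]
The set $\Acc$ is complete among the recursively enumerable sets, and no decidable set contains $\Acc$ and is disjoint from $\Rej$~\cite{Rogers1967}.

\subsection{Applying the identity}

\begin{definition}\label{def:step}
A step replaces a factor $X^4YX^{\varepsilon}YX^4$ of a word by $X^4YX^{3-\varepsilon}YX^4$, where $\varepsilon\in\{1,2\}$ and $X$ is nonempty.
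The step is proper if $Y$ is also nonempty.
We write $w\sim w'$ if a sequence of proper steps leads from $w$ to $w'$.
\end{definition}

Every step can be undone by a step, so $\sim$ is a congruence on the free semigroup $\Sigma^+$.
The quotient $\Sigma^+/{\sim}$ is the free semigroup on $\Sigma$ in the variety defined by~\eqref{eq:identity}.
Thus, reading letters as variables, the identity $w\approx w'$ follows from~\eqref{eq:identity} if and only if $w\sim w'$.
Steps with empty $Y$ are included so that our results also cover monoids.
We refute identities with the following observation.

\begin{lemma}\label{lem:syntactic}
Let $\mathcal{L}\subseteq\Sigma^*$ be closed under steps, and let $w\in\mathcal{L}$ and $w'\notin\mathcal{L}$.
Then some monoid satisfies~\eqref{eq:identity} but not $w\approx w'$.
This monoid is finite if $\mathcal{L}$ is regular.
\end{lemma}
\begin{proof}
Take the syntactic monoid of $\mathcal{L}$.
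For all words $X$ and $Y$, the words $X^4YXYX^4$ and $X^4YX^2YX^4$ can be exchanged in any context without affecting membership in $\mathcal{L}$.
(They are equal when $X$ is empty.)
So the monoid satisfies~\eqref{eq:identity}, while $w$ and $w'$ have different images in it.
\end{proof}

The alphabet of our simulation consists of a letter $a$ and other letters, which we call \emph{separators}.
A \emph{gap} is the possibly empty run of letters $a$ between two consecutive separators, and its \emph{value} is its length.
As an example, the middle gap of $a^5ba^cba^5$ can be moved through the values $c=1,2,3,4$:
\[
a^5\,b\,a\,b\,a^5\;\sim\;a^5\,b\,a^2\,b\,a^5\;\sim\;a^5\,b\,a^3\,b\,a^5\;\sim\;a^5\,b\,a^4\,b\,a^5 .
\]
These three steps have $X=a$, with $Y=b$, $Y=ab$ and $Y=aba$ respectively.
The next lemma describes all steps of this kind.

\begin{lemma}\label{lem:gaps}
Let $w$ begin and end with separators, and let all of its gaps have value at most $5$.
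The steps on $w$ in which $X$ is a power of $a$ are exactly the following.
Choose a factor
\[
a^{g}\,W\,a^{c}\,W\,a^{g'}
\]
in which the three displayed powers are whole gaps, $W$ begins and ends with separators, and $g,g'\geqslant 4$.
Replace $c$ by $c'$, where
\begin{equation}\label{eq:range}
|c-c'|=1\qquad\text{and}\qquad 1\leqslant c,c'\leqslant g+g'-6 .
\end{equation}
All of these steps are proper.
\end{lemma}
\begin{proof}
Since $a^8$ is not a factor of $w$, we must have $X=a$, and $Y$ must contain a separator.
Write $Y=a^iWa^j$, where $W$ begins and ends with separators.
The replaced factor is $a^{4+i}Wa^{i+j+\varepsilon}Wa^{j+4}$.
So $i\leqslant g-4$ and $j\leqslant g'-4$, and $\{c,c'\}=\{i+j+1,i+j+2\}$, which gives~\eqref{eq:range}.
Conversely, if~\eqref{eq:range} holds, then $\min(c,c')-1=i+j$ for some $0\leqslant i\leqslant g-4$ and $0\leqslant j\leqslant g'-4$, and we take $X=a$ and $Y=a^iWa^j$.
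\end{proof}

\subsection{Row systems}

It is convenient to simulate a machine whose moves are reversible and change one cell at a time.

\begin{definition}\label{def:row}
A row system consists of a finite set $S$ of states and a finite set $\Rules$ of rules.
Every state is either even or odd, and one state of each parity is called blank.
A rule is a quadruple of states $(p,s_1,s_2,q)$ in which $s_1$ and $s_2$ have the same parity, and $p$ and $q$ have the other parity.
\end{definition}

A \emph{row} is a nonempty word over $S$ whose first state is even and whose parities alternate.
A \emph{move} replaces a factor $ps_1q$ of a row by $ps_2q$, or the reverse, where $(p,s_1,s_2,q)\in\Rules$.
A \emph{padding} turns one row into another by adding or removing two blanks at the right end.

\begin{definition}\label{def:safe}
A set $G$ of rows is safe if it is closed under moves and paddings, and every row in $G$ consists of a cube-free word of nonblank states followed by zero or more blanks.
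\end{definition}

The proof of the next lemma combines two standard devices: Post's use of determinism to control backward steps~\cite{Post1947}, and R\'ev\'esz's splitting of a two-letter rule into four one-letter rules~\cite{Revesz1983}.

\begin{lemma}\label{lem:rows}
There are a row system, rows $r_n$ and $r'_n$ computable from $n$, and safe sets $G_n$ with $r_n\in G_n$, such that the following hold.
\begin{enumerate}
\item[(i)] Both $r_n$ and $r'_n$ end with $22$ blanks.
\item[(ii)] If $n\in\Acc$, then after a suitable even number of blanks is appended to both rows, a sequence of moves leads from $r_n$ to $r'_n$.
\item[(iii)] If $n\notin\Acc$, then $r'_n\notin G_n$.
\item[(iv)] If $n\in\Rej$, then $G_n$ is a regular language.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The machine.}
Take a deterministic Turing machine with a one-way infinite tape that accepts the inputs in $\Acc$ and halts without accepting on the inputs in $\Rej$.
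We arrange it as follows.
The \emph{used} cells form an initial segment of at least two cells, and the last of them carries an end mark.
The head is always on a used cell and moves left or right at every instruction.
When it moves right from the last used cell, the next cell becomes used and receives the end mark.
The machine accepts by stopping on the first cell in a special state.

Each used cell also has a \emph{label} in $\{0,1\}$, which is written when the cell is first used and never changes.
The input is supplied with labels $t_0t_1t_2\ldots$.
Before it extends the used segment from $N$ cells to $N+1$, the machine computes $t_N=(t_{\lfloor N/2\rfloor}+N)\bmod 2$, working on a spare track within the used segment.
It gives the new cell this label.
So during the run on any input, the labels spell a prefix of the Thue--Morse word.

A \emph{configuration} is an infinite word
\[
\$\,F\,A_0A_1\cdots A_{N-1}\,\blank\blank\blank\cdots\qquad (N\geqslant 1)
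\]
over a finite alphabet $\Delta$.
Here $\$$ is a sentinel, $F\in\{F_0,F_1\}$ is a flag, the letters $A_i$ describe the used cells, and $\blank$ is an unused cell.
Exactly one $A_i$ carries a machine state, and only $A_{N-1}$ carries the end mark.
We give $\$$ the label $2$ and both flags the label $3$.

The instructions of the machine become finitely many productions $AB\to A'B'$.
We add the production $F_0B\to F_1B$ for every letter $B$ that carries the accepting state.
In every production the letters $A$, $A'$ and $B'$ differ from $\blank$, and $A$ and $A'$ have the same label.
We have $B=\blank$ only in the productions that extend the used segment, and in these the end mark passes from the first letter to the second.
Hence a production, applied in either direction, turns a configuration into a configuration.

Let $\kappa_n$ and $\kappa'_n$ be the initial configurations for input $n$ with flags $F_0$ and $F_1$ respectively.
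Let $C_n$ be the set of configurations obtained from $\kappa_n$ by applying productions in both directions.
Ignoring flags, the run of the machine from any member of $C_n$ meets the run on input $n$.
Indeed, this property holds for $\kappa_n$, and by determinism it is preserved by forward and backward instructions.

A run only appends labels.
So the labels of the used cells of any member of $C_n$ form a prefix of the Thue--Morse word, and $C_n$ is finite if the machine halts on $n$.
If a flag production applies to a member of $C_n$, then that member has stopped in the accepting state, and so $n\in\Acc$.
Conversely, if $n\in\Acc$, we can run the machine to the end, change the flag, and run it backwards.
Therefore $\kappa'_n\in C_n$ if and only if $n\in\Acc$.

\emph{Changing one letter at a time.}
For each production $\pi\colon AB\to A'B'$, introduce two letters $\pi^L$ and $\pi^R$ and the four reversible replacements
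\begin{equation}\label{eq:split}
AB\;\leftrightarrow\;\pi^LB\;\leftrightarrow\;\pi^L\pi^R\;\leftrightarrow\;A'\pi^R\;\leftrightarrow\;A'B' .
\end{equation}
Call the enlarged alphabet $\Delta'$.
For a word $z$ over $\Delta'$, form $\dec(z)$ by replacing each $\pi^R$ by $B'$, each $\pi^L$ that is followed by $\pi^R$ by $A'$, and each other $\pi^L$ by $A$.
In any context, the second replacement in~\eqref{eq:split} changes $\dec(z)$ by an application of $\pi$, and the other three leave $\dec(z)$ unchanged.
Give $\pi^L$ the label of $A$ and $\pi^R$ the label of $B'$.
Then decoding preserves labels, and a letter decodes to $\blank$ only if it is $\blank$.

\emph{The row system.}
Let $S=\Delta'\times\{\text{even},\text{odd}\}$, and let the blanks be the two states with first component $\blank$.
Let $\Rules$ consist of all quadruples $(p,s_1,s_2,q)$ with the parities required by Definition~\ref{def:row} such that, on first components, $ps_1q\leftrightarrow ps_2q$ is an application of a replacement in~\eqref{eq:split}.
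Let $G_n$ be the set of rows whose word $z$ of first components satisfies $\dec(z)\blank\blank\cdots\in C_n$.
This set is closed under moves and paddings.
The nonblank states of any of its rows form a prefix of that row with labels $2\,3\,t_0\cdots t_{N-1}$, so this prefix is cube-free.
Thus $G_n$ is safe.

Let $r_n$ and $r'_n$ be the rows obtained by cutting off $\kappa_n$ and $\kappa'_n$ after $22$ blanks.
Then (i) and (iii) hold.
A chain of productions from $\kappa_n$ to $\kappa'_n$ changes finitely many positions and never changes the first.
With enough blanks, every changed position has two neighbours, so each production is carried out by four moves.
This gives (ii).
If $n\in\Rej$, then $C_n$ is finite, so the rows of $G_n$ have finitely many nonblank prefixes, each followed by any number of blanks.
This gives (iv).
\end{proof}

\section{Simulating row systems with one identity}

In Theorem~\ref{thm:simulation}, each state $s$ is represented by a finite set of words $[s]$.
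For a row $r=s_1\cdots s_k$ we write $[r]$ for the set of concatenations $[s_1]\cdots[s_k]$.
For a set of rows $G$ we write $[G]$ for the union of the sets $[r]$ with $r\in G$.

\begin{theorem}\label{thm:simulation}
For every row system there are a finite alphabet $\Sigma$ and finite nonempty sets $[s]\subseteq\Sigma^+$, one for each state $s$, with the following properties.
\begin{enumerate}
\item[(i)] The sets $[r]$ for different rows $r$ are disjoint.
\item[(ii)] If $r$ and $r'$ are equal or differ by a move, then $w\sim w'$ for all $w\in[r]$ and $w'\in[r']$.
\item[(iii)] If $G$ is safe, then $[G]$ is closed under steps.
\end{enumerate}
\end{theorem}

\subsection{Encoding the states}

A \emph{point} is a triple $(L,m,R)$, where $L$ and $R$ are subsets of the disjoint union $S\cup\Rules$, and $m\in\{1,2,3,4\}$.
We store a point in registers.
Each element of $S\cup\Rules$ has a \emph{left register}, which holds $2$ if the element is in $L$ and $1$ otherwise.
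It also has a \emph{right register}, which does the same for $R$.
One more register, the \emph{mark}, holds $m$.
We list the registers as $z_1,\ldots,z_d$, with the left registers first, then the mark, and then the right registers.

Table~\ref{tab:points} lists the \emph{legal} points and gives each of them a state.
The assignment is well defined: a legal point either mentions exactly one state, which is its state, or it has type~(e).

\begin{table}[ht]
\centering
\setlength{\extrarowheight}{3pt}
\begin{tabular}{c|l|c}
Type & Points & State\\ \hline
(a) & $(\{s\},m,\emptyset)$,\quad $(\{s\},m,\{s\})$,\quad $(\emptyset,m,\{s\})$ & $s$\\
(b) & $(\{p\},4,\{\rho\})$ & $p$\\
(c) & $(\{\rho\},4,\{q\})$ & $q$\\
(d) & $(\{s_i,\rho\},i,\emptyset)$,\quad $(\{s_i,\rho\},i,\{\rho\})$ & $s_i$\\
(e) & $(\{\rho\},i,\{\rho\})$ & $s_i$\\ \hline
\end{tabular}
\caption{The legal points. Here $s\in S$, $m\in\{1,2,3,4\}$, $\rho=(p,s_1,s_2,q)\in\Rules$ and $i\in\{1,2\}$.}\label{tab:points}
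\end{table}

A \emph{line} is the set of points obtained by fixing the values of all registers but one, which is called its \emph{direction}.
A line has four points if its direction is the mark, and two points otherwise.
Let $\ell_1,\ldots,\ell_M$ be the lines whose points are all legal and all have the same state.

Any two legal points with the same state are joined by a path along these lines.
For points of type~(a) this is clear, because the mark can take any value and the three forms are linked by changing one register at a time.
A point of type~(b) or~(c) reaches type~(a) when $\rho$ is removed.
The remaining points lie on the paths
\[
(\{s_i\},i,\emptyset),\quad (\{s_i,\rho\},i,\emptyset),\quad (\{s_i,\rho\},i,\{\rho\}),\quad (\{\rho\},i,\{\rho\}).
\]

\subsection{The cell word}

We now define words $K_0,\ldots,K_M$ over $a$, separators and register names.
Each of them begins and ends with a separator, and contains each register name exactly once, directly between two separators.
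We start with
\[
K_0=c_0\,z_1\,c_1\,z_2\cdots c_{d-1}\,z_d\,c_d ,
\]
where $c_0,\ldots,c_d$ are distinct separators.

Suppose that $K_{k-1}$ is defined, and let $z$ be the direction of $\ell_k$.
Write $K_{k-1}=PzQ$.
Form $\overline P$ and $\overline Q$ from $P$ and $Q$ by replacing each register name by $a^c$, where $c$ is the fixed value of that register on $\ell_k$.
Let $h=5$ if $z$ is the mark, and $h=4$ otherwise.
With three new separators $e_k$, $f_k$ and $g_k$, put
\begin{equation}\label{eq:tower}
K_k=f_k\;a^h\;\underbrace{\overline Q\,e_k\,P}_{\text{left half}}\;z\;\underbrace{Q\,e_k\,\overline P}_{\text{right half}}\;a^h\;g_k .
\end{equation}
We call the factor formed by the two halves and the register between them \emph{box $k$}.
The word $K_{k-1}$ sits unchanged in the middle of $K_k$, and so box $k$ is also present in all later words.

As an example, suppose that there were only two registers, and that $\ell_1$ had direction $z_1$, with $h=4$ and with $z_2$ fixed at $2$.
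Then
\[
K_1=f_1\;a^4\;(c_1\,a^2\,c_2\,e_1\,c_0)\;z_1\;(c_1\,z_2\,c_2\,e_1\,c_0)\;a^4\;g_1 ,
\]
and the bracketed halves agree exactly when $z_2$ is replaced by $a^2$.

Put $K=K_M$ and $f=f_M$.
The separator $f$ is the first letter of $K$ and occurs nowhere else in it.
For a point $v$, the \emph{cell} $K(v)$ is obtained from $K$ by replacing each register name by $a^c$, where $c$ is the value of that register in $v$.
Every gap of a cell is either a register or is \emph{constant}, meaning that its value does not depend on $v$.
All gaps have value at most $5$.
We let $\Sigma$ consist of $a$ and the separators, and define
\[
[s]=\{K(v): v\text{ is a legal point with state }s\}.
\]
A concatenation of cells can be cut before each $f$, and a cell determines its point.
This proves part~(i) of Theorem~\ref{thm:simulation}.

\subsection{The simulation}\label{sec:simulation}

The simulation uses two kinds of steps.
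Steps inside a cell move its point along a line, and steps that span three cells apply a rule.

\emph{Moving along a line.}
The separator $e_k$ occurs once in each half of box $k$.
So in $K(v)$ the two halves are equal if and only if $P$ has become $\overline P$ and $Q$ has become $\overline Q$, that is, if and only if $v\in\ell_k$.
The gaps on either side of the box have value $h$.
When $v\in\ell_k$, Lemma~\ref{lem:gaps} lets us change the register $z$ by one within the range $1,\ldots,2h-6$.
This range is $1,2$ when $h=4$ and $1,2,3,4$ when $h=5$, so it is exactly the range of $z$.
Proper steps therefore move a cell freely along each line $\ell_k$.
It follows that all words in $[s]$ are equivalent, and hence so are all words in $[r]$.

\emph{Applying a rule.}
Suppose that a row contains $ps_1q$, where $\rho=(p,s_1,s_2,q)\in\Rules$.
Move the three corresponding cells to the points
\[
(\{p\},4,\{\rho\}),\qquad (\{\rho\},1,\{\rho\}),\qquad (\{\rho\},4,\{q\}).
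\]
The word between the first two marks consists of the end of a cell with $R=\{\rho\}$ followed by the beginning of a cell with $L=\{\rho\}$.
So does the word between the last two marks, and thus these two words are equal.
The outer marks have value $4$.
By Lemma~\ref{lem:gaps}, a proper step changes the middle mark from $1$ to $2$.
The middle cell now has state $s_2$.
This proves part~(ii) of Theorem~\ref{thm:simulation}.

\subsection{Correctness of the simulation}

It remains to prove part~(iii), for which we must consider every possible step.
The \emph{skeleton} $\sigma(w)$ of a word $w$ is the sequence of its separators.
All cells have the same skeleton $\sigma(K)$, whose length we denote by $T$.
The proof of Lemma~\ref{lem:correct} relies on Lemma~\ref{lem:squares} below, which says that the boxes account for all squares in $\sigma(K)$.

\begin{lemma}\label{lem:correct}
Let $G$ be safe, let $r\in G$, and let $w=K(v_1)\cdots K(v_k)\in[r]$.
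Then every step turns $w$ into a word of $[G]$.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be the words used by the step.
When $X$ is a power of $a$, we use the notation $a^gWa^cWa^{g'}$ of Lemma~\ref{lem:gaps}.

\medskip
\emph{Case 1: $X$ is a power of $a$, and $W$ does not contain $f$.}
Then $Wa^cW$ lies within one cell, and its skeleton is a square.
By Lemma~\ref{lem:squares} it is a box, and the two copies of $W$ are the halves of that box.
As we saw in Section~\ref{sec:simulation}, the step moves the point of this cell along one of the lines $\ell_1,\ldots,\ell_M$.
The new point is legal and has the same state, so the new word is in $[r]$.

\medskip
\emph{Case 2: $X$ is a power of $a$, and $W$ contains $f$.}
The letter $f$ occurs in $\sigma(w)$ exactly once every $T$ positions.
So $|\sigma(W)|=tT$ for some $t\geqslant1$.
Since $g\geqslant4$, the first of the three gaps is not the empty gap between two cells.
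The three gaps therefore occupy the same position in three cells, numbered $j-t$, $j$ and $j+t$.

If this position is a constant gap, then $g=c=g'$.
Condition~\eqref{eq:range} then gives $c\leqslant 2c-6$, which is impossible for $c\leqslant5$.
So the position is a register.
Only the mark can reach the value $4$.
Hence $v_{j-t}$ and $v_{j+t}$ have mark $4$, and by~\eqref{eq:range} the step changes the mark of $v_j$ from $1$ to $2$ or from $2$ to $1$.
Write $L(v)$ and $R(v)$ for the two sets of a point $v$.
Comparing the two copies of $W$ gives
\begin{equation}\label{eq:compare}
R(v_{j-t})=R(v_j),\qquad L(v_j)=L(v_{j+t}),\qquad v_{j-t+i}=v_{j+i}\quad\text{for }0<i<t .
\end{equation}

We now go through the types in Table~\ref{tab:points}.
The point $v_j$ has mark $1$ or $2$, so it has type~(a), (d) or~(e).
If it has type~(a), then changing its mark gives a legal point with the same state, and the new word is in $[r]$.
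It cannot have type~(d), since $L(v_{j+t})$ would then have two elements, and this is true of no legal point with mark $4$.

Finally, let $v_j=(\{\rho\},i,\{\rho\})$, where $\rho=(p,s_1,s_2,q)$.
The only legal point with mark $4$ and $R=\{\rho\}$ has state $p$, and the only one with mark $4$ and $L=\{\rho\}$ has state $q$.
By~\eqref{eq:compare}, the cells $j-t$ and $j+t$ have states $p$ and $q$.
Since $p$ and $s_i$ have different parities, $t$ is odd.
If $t>1$, then~\eqref{eq:compare} gives $v_{j-t+1}=v_{j+1}$, which is impossible because these cells have different parities.
So $t=1$, and the step replaces $ps_iq$ by $ps_{3-i}q$ in the row.
This is a move, and so the new word is in $[G]$.

\medskip
\emph{Case 3: $X$ contains a separator.}
If $X$ did not contain $f$, then $X^4$ would lie within one cell.
Its skeleton would give two occurrences in $\sigma(K)$ of squares of the same length, contrary to Lemma~\ref{lem:squares}.
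So we can write $X=\alpha\beta$, where $\beta$ begins with $f$ and $\alpha$ does not contain $f$.

Consider the first factor $X^4=\alpha(\beta\alpha)^3\beta$ used by the step.
Each of its three copies of $\beta\alpha$ begins with $f$ and is followed by $f$.
Hence $\beta\alpha=K(u_1)\cdots K(u_t)$ for some legal points $u_1,\ldots,u_t$, and the states of these $3t$ cells form a cube in $r$.
As parities alternate, $t$ is even.
In $r$ no nonblank state follows a blank, so the cube consists only of nonblank states or only of blanks.
The first alternative is excluded because $G$ is safe.
Thus the points $u_1,\ldots,u_t$ have blank states, and so do all cells to the right of the cube.

The step exchanges the central factor $X=\alpha\beta$ with $X^2=\alpha(\beta\alpha)\beta$.
In other words, it inserts or deletes the $t$ whole cells $\beta\alpha$ immediately before a copy of $\beta$, at a place to the right of the cube.
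Since $t\geqslant2$, the word $\beta$ begins with the whole cell $K(u_1)$.
So parities still alternate after the step.
The effect on the row is to add or remove an even number of final blanks, which is a sequence of paddings.
The new word is again in $[G]$.
\end{proof}

To complete the proof of Theorem~\ref{thm:simulation}, we show that the copying of $P$ and $Q$ in~\eqref{eq:tower} creates no unwanted squares.
The reason is that every box surrounds all of the registers, while each copy is taken from one side of a register.

\begin{lemma}\label{lem:squares}
Every occurrence of a square in $\sigma(K)$ is the skeleton of one of the boxes $1,\ldots,M$.
These skeletons have pairwise different lengths.
\end{lemma}
\begin{proof}
Box $k$ contains $K_{k-1}$, and hence contains the central copy of $K_0$ and properly contains every earlier box.
This gives the second claim.

We prove the first claim for $K_k$ and the boxes $1,\ldots,k$ by induction on $k$.
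The letters of $\sigma(K_0)$ are distinct, so it has no squares.
For $k\geqslant1$, Equation~\eqref{eq:tower} gives
\[
\sigma(K_k)=f_k\;\sigma(Q)\,e_k\,\sigma(P)\;\sigma(Q)\,e_k\,\sigma(P)\;g_k .
\]
A square cannot contain $f_k$ or $g_k$, as each occurs only once.
If it contains $e_k$, then it has one $e_k$ in each of its halves, and its length is twice the distance between them.
It then fills the whole space between $f_k$ and $g_k$, and so it is the skeleton of box $k$.

Any other square lies in the first copy of $\sigma(Q)$, in the last copy of $\sigma(P)$, or in the central factor $\sigma(P)\sigma(Q)=\sigma(K_{k-1})$.
In the third case the induction hypothesis applies.
In the first two cases, $\sigma(K_{k-1})$ would contain a square lying wholly on one side of the register $z$.
By the induction hypothesis that square contains the central copy of $\sigma(K_0)$, which has separators on both sides of $z$.
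This is a contradiction.
\end{proof}

\section{The implication problem for identities in two variables}

The words of Theorem~\ref{thm:simulation} use many letters.
We obtain Theorem~\ref{thm:main} by encoding them in two letters, using the code given by Lemma~\ref{lem:code}.
Reducing an alphabet with a code that creates no new powers is a classical technique (see~\cite{Bean1979}).
Here the code must also create no new applications of~\eqref{eq:identity}, so we give a direct proof.

\begin{lemma}\label{lem:code}
For every finite alphabet $\Sigma$ there is an injective morphism $\psi\colon\Sigma^*\to\{0,1\}^*$ with the following property.
If a step turns $\psi(w)$ into a word $y$, then $y=\psi(w')$ for some word $w'$ obtained from $w$ by a step.
\end{lemma}
\begin{proof}
\emph{The code.}
The factor $11$ occurs infinitely often in the Thue--Morse word, since it occurs at position $4i+1$ whenever $t_i=0$.
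For the letters $c\in\Sigma$, choose distinct positions $n_c$ at which it occurs, and choose $k$ with $n_c+1<2^k$ for all $c$.
Put
\[
\tau_c=t_{n_c}t_{n_c+1}\cdots t_{n_c+3\cdot2^k+1}\qquad\text{and}\qquad \psi(c)=000\,\tau_c .
\]
We have $t_{n+3\cdot 2^k}=t_n$ for $n<2^k$, so $\tau_c$ begins and ends with $11$.
All code words $\psi(c)$ have the same odd length $q=3\cdot2^k+5$.
The Thue--Morse word contains neither $000$ nor $111$.
So in $\psi(w)$ the factor $000$ occurs only at the beginnings of code words, and $0000$ and $1111$ do not occur.

A code word is determined by its first $(q+1)/2$ letters, and also by its last $(q+1)/2$ letters.
To see this, note that each of these parts contains at least $2^k$ consecutive letters of $\tau_c$.
If $\tau_c$ and $\tau_{c'}$ agreed in $2^k$ consecutive positions for $c\neq c'$, then the Thue--Morse word would contain an overlap with period $|n_c-n_{c'}|<2^k$.
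In particular, $\psi$ is injective.

\emph{Fourth powers.}
Let $X^4$ be a factor of $\psi(w)$, with $p=|X|\geqslant1$.
Then $p\geqslant2$.
We claim that $X^4$ contains $000$.
Otherwise it is a factor of $00\tau_c00$ for some $c$.
If $p\geqslant3$, then $\tau_c$ has a factor with period $p$ and length at least $4p-4\geqslant 2p+1$.
If $p=2$, then $X$ is $01$ or $10$, so $X^4$ has no factor $00$, and $\tau_c$ has a factor with period $2$ and length at least $6$.
In both cases $\tau_c$ contains an overlap, and this contradiction proves the claim.
Since $p\geqslant2$, an occurrence of $000$ can be shifted by $p$, to the left or to the right, within $X^4$.
It follows that $q$ divides $|X|$.

\emph{Aligning a step.}
Let $U_\varepsilon(X,Y)=X^4YX^\varepsilon YX^4$, and consider a step applied to $\psi(w)=\gamma\,U_\varepsilon(X,Y)\,\gamma'$.
Both copies of $X^4$ contain $000$, so the distance $(4+\varepsilon)|X|+2|Y|$ between their starting positions is divisible by $q$.
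As $q$ is odd and divides $|X|$, it also divides $|Y|$.
Thus every displayed copy of $X$ or $Y$ starts at the same offset $r=|\gamma|\bmod q$ within a code word.
If $r=0$, then $\gamma$, $X$, $Y$ and $\gamma'$ are images under $\psi$, and the step is the image of a step on $w$.

Suppose that $0<r\leqslant(q-1)/2$.
The first $q-r$ letters of $X$ determine the code word in which they lie.
So all displayed copies of $X$ are preceded by the same word $\theta$ of length $r$.
It follows that $\gamma$ and $X$ end with $\theta$, and so does $Y$ unless it is empty.
Write $\gamma=\gamma_1\theta$, $\theta X=X_1\theta$ and $\theta Y=Y_1\theta$.
Then
\[
\gamma\,U_\delta(X,Y)\,\gamma'=\gamma_1\,U_\delta(X_1,Y_1)\,\theta\gamma'\qquad\text{for }\delta=1,2 .
\]
So the same result is obtained by a step with offset $0$.

If instead $r\geqslant(q+1)/2$, the last $r$ letters of $X$ determine their code word, and all displayed copies of $X$ are followed by the same word of length $q-r$.
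The symmetric argument shifts the step to the right by $q-r$ letters, which again gives offset $0$.
\end{proof}

\begin{theorem}\label{thm:main}
There are nonempty words $w_n$ and $w'_n$ in two variables, computable from $n$, such that the following hold.
\begin{enumerate}
\item[(i)] If $n\in\Acc$, then every semigroup that satisfies~\eqref{eq:identity} satisfies $w_n\approx w'_n$.
\item[(ii)] If $n\notin\Acc$, then some monoid satisfies~\eqref{eq:identity} but not $w_n\approx w'_n$.
\item[(iii)] If $n\in\Rej$, then some finite monoid satisfies~\eqref{eq:identity} but not $w_n\approx w'_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:simulation} to the row system of Lemma~\ref{lem:rows}, and apply Lemma~\ref{lem:code} to the resulting alphabet.
Fix one word in each set $[s]$, and let $E$ be the morphism that sends $s$ to this word, so that $E(r)\in[r]$ for every row $r$.
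Put $w_n=\psi(E(r_n))$ and $w'_n=\psi(E(r'_n))$, and regard the letters $0$ and $1$ as the variables $x$ and $y$.

Let $n\in\Acc$.
If a row $r$ ends with $22$ blanks, then $E(r)$ ends with $Z^{11}$, where $Z$ encodes the last two blanks.
The proper step with $X=Y=Z$ replaces $Z^{11}$ by $Z^{12}$.
So we may append any even number of blanks to $r_n$ or $r'_n$ without changing the $\sim$-class of its encoding.
Lemma~\ref{lem:rows}(ii) and Theorem~\ref{thm:simulation}(ii) now give $E(r_n)\sim E(r'_n)$.
The morphism $\psi$ takes proper steps to proper steps, so $w_n\sim w'_n$.
This proves~(i).

Let $n\notin\Acc$, and put $\mathcal{L}_n=\psi([G_n])$.
By Theorem~\ref{thm:simulation}(iii) and Lemma~\ref{lem:code}, this language is closed under steps.
It contains $w_n$.
It does not contain $w'_n$, by Lemma~\ref{lem:rows}(iii), Theorem~\ref{thm:simulation}(i) and the injectivity of $\psi$.
So Lemma~\ref{lem:syntactic} gives~(ii).

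If $n\in\Rej$, then $G_n$ is regular.
The language $\mathcal{L}_n$ is obtained from it by a finite substitution and a morphism, so it is regular too.
Lemma~\ref{lem:syntactic} then gives~(iii).
\end{proof}

By parts (i) and (ii), the identity $w_n\approx w'_n$ follows from~\eqref{eq:identity} if and only if $n\in\Acc$.
The consequences of~\eqref{eq:identity} can be enumerated by listing derivations.
We therefore have the answer to Stein's question.

\begin{corollary}\label{cor:stein}
The set of semigroup identities in $x$ and $y$ that follow from $x^4yxyx^4\approx x^4yx^2yx^4$ is a complete recursively enumerable set.
In particular, it is undecidable whether one identity in $x$ and $y$ implies another.
\end{corollary}

\subsection{Undecidability in free and finite semigroups}

Two words over $\{x,y\}$ are equal in the two-generator free object of a variety exactly when the variety satisfies the identity that they form.
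Parts (i) and (ii) of Theorem~\ref{thm:main} apply to semigroups and to monoids alike, and so they give the following.

\begin{corollary}\label{cor:free}
The free semigroup on two generators in the semigroup variety defined by~\eqref{eq:identity} has an undecidable word problem.
So does the free monoid on two generators in the monoid variety defined by~\eqref{eq:identity}.
\end{corollary}

Our last application is to the problem studied by Albert, Baldinger and Rhodes~\cite{Albert1992}.

\begin{definition}[Identity problem for finite semigroups]
Given a finite set of identities and one further identity, determine whether every finite semigroup that satisfies the set also satisfies the further identity.
\end{definition}

By parts (i) and (iii) of Theorem~\ref{thm:main}, the set of $n$ for which $w_n\approx w'_n$ holds in all finite semigroups satisfying~\eqref{eq:identity} contains $\Acc$ and is disjoint from $\Rej$.
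No such set is decidable.
The same reasoning applies to finite monoids.

\begin{corollary}\label{cor:finite}
The identity problem for finite semigroups is undecidable when the set consists of the single identity~\eqref{eq:identity} and the further identity has two variables.
The same holds for finite monoids.
\end{corollary}

\end{document}
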